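# Dynamic Factor Models with Finitely Many Series: Identification beyond the Ledermann Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many dynamic factors can be identified from the autocovariances of a fixed number $N$ of time series. The common component is a moving average of given order $p\ge1$, and the idiosyncratic errors may have arbitrary serial correlation. Static factor analysis is limited to about $N-\sqrt{2N}$ factors, and arguments that treat each frequency separately are limited to $N-\sqrt N$. We show that, with mutually uncorrelated errors, $q$ factors are generically identified if and only if $q\le N-2$. This holds for every $N$ and every $p\ge1$, and the identification is global. When each error may be correlated with at most $d$ others, all but a constant multiple of $d+1$ factors are still identified, even if the correlated pairs are unknown. This loss is of the optimal order. A minimum distance estimator recovers the loadings at the rate of the sample autocovariances.

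## 1 Introduction

This paper concerns the identification of dynamic factor models when the number of series is fixed. The model is

$$
y_t=\Lambda_0f_t+\Lambda_1f_{t-1}+\cdots+\Lambda_pf_{t-p}+u_t. \tag{1.1}
$$

The observed vector $y_t$ has $N$ components, and $f_t$ is a $q$-dimensional latent white noise with identity covariance. Each $\Lambda_h$ is a real $N\times q$ loading matrix. The errors $u_{1t},\dots,u_{Nt}$ are stationary and, in the basic model, mutually uncorrelated. Their own autocovariances are unrestricted.

Write $\Lambda(z)=\sum_h\Lambda_hz^h$ and $\Lambda^*(z)=\Lambda(1/z)'$. As formal series, the autocovariances of $y_t$ and $u_t$ satisfy

$$
\sum_h\Gamma_y(h)z^h=\Lambda(z)\Lambda^*(z)+\sum_h\Gamma_u(h)z^h. \tag{1.2}
$$

The last term is diagonal, so the data reveal the off-diagonal entries of $\Lambda\Lambda^*$. We ask for which $q$ these entries determine $\Lambda$ up to a constant rotation.

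Put $c=N-q$. When $p=0$, counting parameters gives the Ledermann bound

$$
c(c+1)/2\ge N. \tag{1.3}
$$

The usual route for dynamic models is to analyze the spectral density one frequency at a time. Hermitian matrices of rank $q$ have $N^2-c^2$ real parameters, while their off-diagonal entries have $N^2-N$. That route therefore requires

$$
c^2\ge N. \tag{1.4}
$$

Both bounds give up a number of factors of order $\sqrt N$.

We prove that the exact requirement in (1.1) is $c\ge2$ as soon as $p\ge1$. The proof builds a well-behaved model by repeating two steps:

(i) add a new factor, together with one new series that loads on that factor alone;

(ii) use the cross-covariances with the new series, which are free of idiosyncratic noise, to separate the new factor from the old ones.

A criterion from rigidity theory then passes from this special model to almost all loadings. A second argument handles errors that are sparsely correlated across series.

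### 1.1 Further Literature

For static models, (1.3) is due to Ledermann (1937). Anderson and Rubin (1956) gave a sufficient condition for identification that needs $N\ge2q+1$. Shapiro (1985) studied generic local identification, and Bekker and ten Berge (1997) proved generic global identification when (1.3) is strict.

Dynamic factor models with finitely many series go back to Geweke (1977) and Sargent and Sims (1977). Their identification is a form of the dynamic errors-in-variables problem of Anderson and Deistler (1984). The closest work is the structure theory of Heij, Scherrer and Deistler (1997) and Scherrer and Deistler (1998), where the relevant bound is (1.4). Zorzi and Sepulchre (2015) proposed a convex method for the factor analysis of moving averages. To our knowledge, the largest identifiable $q$ in (1.1) was not known.

Other approaches rely on additional structure. Forni, Hallin, Lippi and Reichlin (2000) let $N\to\infty$. Peña and Box (1987) and Lam and Yao (2012) use static loadings and serially uncorrelated errors, so that lagged covariances reveal the loading space.

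Lemma A.1 adapts the stress criterion of Connelly (2005), in the shared-kernel form of Gortler, Healy and Thurston (2010). Singer and Cucuringu (2010) brought this circle of ideas to matrix completion. The polynomial kernels in Appendices B and C are instances of the minimal bases of Forney (1975). We prove the versions that we use.

Section 2 states the identification results. Section 3 defines an estimator, Section 4 gives its rate and compares the bounds, and Section 5 lists the remaining questions. The appendices contain the proofs.

We write $A'$ for the transpose and $\|\Lambda\|_F^2=\sum_h\|\Lambda_h\|_F^2$. For any matrix $A(z)$ of rational functions, $A^*(z)=A(1/z)'$, with no complex conjugation. A property holds for *generic* $\Lambda$ if it holds outside the zero set of a nonzero polynomial in the coefficients of $\Lambda$. In particular, it then holds on an open set of full Lebesgue measure.

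## 2 Identification of the dynamic factor models

### 2.1 Identification

Let $G$ be a simple graph on $\{1,\dots,N\}$, whose edges are the pairs of errors allowed to be correlated.

**Assumption 2.1.** Model (1.1) holds with $p\ge1$ and $1\le q\le N$, and:

(i) $f_t$ is a white noise with covariance $I_q$;

(ii) $u_t$ is covariance stationary, has mean zero, and is uncorrelated with $f_t$ at all leads and lags;

(iii) if $i\ne j$ are not adjacent in $G$, then $u_{it}$ and $u_{js}$ are uncorrelated for all $t,s$.

We call $\Lambda$ *identified* if every model satisfying Assumption 2.1 with the same $(p,q,G)$ and the same $\Gamma_y(\cdot)$ has loadings $\Lambda O$, for a constant orthogonal matrix $O$. Rival loadings may have zero columns or zero coefficients. The definition therefore also rules out rivals with fewer factors or fewer lags.

**Theorem 2.1.** *Suppose Assumption 2.1 holds and $G$ has no edges.*

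*(i) If $q\le N-2$, then generic $\Lambda$ is identified, whatever the autocovariances of the errors.*

*(ii) If $q\ge N-1$, then generic $\Lambda$ is not identified, even locally, provided $u_t$ has a spectral density bounded below by a positive multiple of $I_N$.*

The exceptional set in part (i) cannot be removed. For instance, a factor that loads on a single series cannot be distinguished from the error of that series.

### 2.2 Cross-sectionally correlated errors

**Theorem 2.2.** *Suppose Assumption 2.1 holds.*

*(i) If all degrees of $G$ are at most $d$, and*

$$
N\ge192(d+1),\qquad q\le N-16(d+1),
$$

*then generic $\Lambda$ is identified.*

*(ii) If all degrees of $G$ equal $d$ and $q\ge N-d-1$, then generic $\Lambda$ is not identified, even locally, under the spectral condition of Theorem 2.1(ii).*

Thus the number of factors lost has order $d+1$ and does not grow with $N$. We have not optimized the constants.

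**Remark 2.1.** The graph need not be known. Suppose that the true and rival graphs have degrees at most $d$. Their union has degrees at most $2d$, and there are only finitely many possible unions. Hence generic $\Lambda$ is identified against all such rivals when $N\ge192(2d+1)$ and $q\le N-16(2d+1)$.

### 2.3 Discussions of the lag structure

The finite lag order is the source of the improvement over (1.4). When $c^2<N$, a generic spectral density matrix has a continuum of decompositions at a single frequency. Theorem 2.1 says that only one choice of these decompositions fits together into a moving average of order $p$.

The result does not follow by stacking lags into a static model. That model has $q(p+1)$ factors, which can exceed $N$ already for $p=1$.

An unknown scalar autoregressive filter can also be allowed. Let the common component be $a(L)^{-1}\Lambda(L)f_t$, where $a(0)=1$, $\deg a=r$, and all roots of $a$ lie outside the closed unit disc. Let rivals have filters of the same kind with degree at most $r$.

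For distinct nonadjacent $i,j$, the cross-spectrum is proportional to $(\Lambda\Lambda^*)_{ij}/(aa^*)$. For generic $\Lambda$, its numerator does not vanish at a root of $a$. A rival filter must then have all the roots of $a$, with their multiplicities, and so equals $a$. Part (i) of both theorems now applies unchanged.

## 3 Definition of the estimator

Let $\widehat\Gamma(h)$ be the sample autocovariances of $y_1,\dots,y_T$. Let $E$ be the set of ordered pairs of distinct nonadjacent indices. For these pairs, (1.2) contains no idiosyncratic term. We define $\widehat\Lambda$ as any measurable minimizer of

$$
\sum_{h=0}^p\sum_{(i,j)\in E}
\Big(\widehat\Gamma(h)-\sum_{l=0}^{p-h}\widetilde\Lambda_{l+h}\widetilde\Lambda_l'\Big)_{ij}^2
$$

over the compact set $\|\widetilde\Lambda\|_F^2\le\operatorname{tr}\widehat\Gamma(0)+1$. No model is fitted to the errors.

## 4 Rates of Convergence

### 4.1 Assumptions

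**Assumption 4.1.** The dimensions and $\Lambda$ are fixed. For some sequence $r_T\to0$,

$$
\max_{0\le h\le p}\|\widehat\Gamma(h)-\Gamma_y(h)\|_F=O_P(r_T).
$$

Standard moment and weak dependence conditions give $r_T=T^{-1/2}$.

### 4.2 Rates of convergence

**Theorem 4.1 (Loadings).** *Suppose Assumption 4.1 holds, together with the conditions of Theorem 2.1(i) or Theorem 2.2(i). For generic $\Lambda$,*

$$
\min_{O'O=I_q}\|\widehat\Lambda-\Lambda O\|_F=O_P(r_T).
$$

By (1.2), the error autocovariances at lags $0,\dots,p$ are estimated at the same rate.

### 4.3 The identification regimes

The table gives the largest $q$ allowed by each condition when the errors are mutually uncorrelated.

| Regime | Condition | $N=10$ | $N=25$ | $N=100$ |
|---|---|---:|---:|---:|
| Static model | $c(c+1)/2\ge N$ | 6 | 18 | 86 |
| One frequency at a time | $c^2\ge N$ | 6 | 20 | 90 |
| Model (1.1), any $p\ge1$ | $c\ge2$ | 8 | 23 | 98 |

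The gap is wider with correlated errors. For a graph with all degrees equal to $d$, the first two counts require $c$ to be at least of order $\sqrt{N(d+1)}$. Theorem 2.2 requires only order $d+1$.

## 5 Conclusions

One lag in the loadings removes the Ledermann bound. With mutually uncorrelated errors, the exact limit is $N-2$ factors. With sparsely correlated errors, we have determined the loss up to a constant factor.

The exact threshold for a general graph remains open. We also give no efficient algorithm for the minimization in Section 3, and no bound on how the constant in Theorem 4.1 depends on $N$ and $\Lambda$.

## Appendix A. A criterion for generic identification

### A.1 An outline of the main steps

In the appendices, polynomials have complex coefficients unless stated otherwise. Let $\mathcal P$ be the space of scalar polynomials of degree at most $p$. Define

$$
\mathcal S_N=\Big\{M(z)=\sum_{|h|\le p}M_hz^h:\ M_h\in\mathbb C^{N\times N},\ M=M^*\Big\}.
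$$

Let $\mathcal D\subset\mathcal S_N$ consist of the matrices whose entries indexed by $E$ vanish. For matrices of the same size, put

$$
X\odot Y=XY^*+YX^*.
$$

By (1.2), the autocovariances determine

$$
\mu(\Lambda):=\Lambda\Lambda^*\bmod\mathcal D.
$$

The image of the differential of $\mu$ at $\Lambda$ is $\mathcal T(\Lambda)/\mathcal D$, where

$$
\mathcal T(\Lambda)=\{X\odot\Lambda:X\in\mathcal P^{N\times q}\}+\mathcal D.
$$

Write $\operatorname{col}(\Lambda)$ for the span of the columns of $\Lambda$ with *constant* coefficients. We use two conditions.

**(A)** The columns of $\Lambda$ are linearly independent over $\mathbb C$. Moreover, $X\odot\Lambda\in\mathcal D$ implies $X=\Lambda S$ for a constant skew-symmetric matrix $S$.

**(B)** If $y\in\mathcal P^N$ and $y\odot v\in\mathcal T(\Lambda)$ for all $v\in\mathcal P^N$, then $y\in\operatorname{col}(\Lambda)$.

The proof has three steps.

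**Step 1.** A single complex matrix satisfying (A) and (B) gives generic identification, for its own number of factors and for every smaller number.

**Step 2.** For the empty graph, Appendix B constructs such a matrix with $q=N-2$.

**Step 3.** For sparse graphs, Appendix C constructs one with $q=N-16(d+1)$.

We also need a parameter count. If $G$ has $e$ edges, set

$$
\begin{aligned}
\kappa&:=\dim(\mathcal S_N/\mathcal D)-\Big[Nq(p+1)-\frac{q(q-1)}2\Big]\\
&=Np(c-1)+\frac{c(c+1)}2-N-e(2p+1).
\end{aligned}\tag{A.1}
$$

Skew-symmetric $S$ always satisfies $(\Lambda S)\odot\Lambda=0$. Hence, when $\Lambda$ has independent columns, $\dim(\mathcal S_N/\mathcal T(\Lambda))\ge\kappa$, with equality exactly when (A) holds.

### A.2 Three lemmas

**Lemma A.1.** *Suppose some complex matrix satisfies (A) and (B). Then generic real $\Lambda$ satisfies (A), and every real $\widetilde\Lambda$ with $\mu(\widetilde\Lambda)=\mu(\Lambda)$ equals $\Lambda O$ for an orthogonal $O$.*

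*Proof.* Condition (A) is a maximal rank condition, so it holds on a nonempty Zariski open set. On that set $\mathcal T(\Lambda)$ has constant dimension and varies algebraically with $\Lambda$.

Consider the linear map

$$
y\longmapsto\big(v\mapsto y\odot v\bmod\mathcal T(\Lambda)\big).
$$

Its kernel contains $\operatorname{col}(\Lambda)$, and (B) says that the kernel has the smallest possible dimension $q$. Thus (A) and (B) hold together on a nonempty Zariski open set.

Let $Z$ be the Zariski closure of the image of $\mu$. It is irreducible, and its dimension is the generic rank of the differential of $\mu$. After shrinking the open set, we may assume that $\mu(\Lambda)$ is a smooth point of $Z$. The tangent space there contains $\mathcal T(\Lambda)/\mathcal D$ and has the same dimension, so the two are equal.

Now let $\mu(\widetilde\Lambda)=\mu(\Lambda)$. The differential at $\widetilde\Lambda$ maps into this same tangent space. Hence every column $y$ of $\widetilde\Lambda$ satisfies $y\odot v\in\mathcal T(\Lambda)$ for all $v$. By (B), $\widetilde\Lambda=\Lambda O$ for a constant matrix $O$.

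It follows that $\Lambda(OO'-I)\Lambda^*\in\mathcal D$. Apply (A) to $X=\Lambda(OO'-I)/2$. The symmetric matrix $OO'-I$ is then also skew-symmetric, so it is zero. If both loadings are real, so is $O$. Finally, the real points of a proper complex algebraic subset lie in the zero set of a nonzero real polynomial. ∎

**Lemma A.2.** *If $\Lambda=(\Lambda^{(1)},\Lambda^{(2)})$ satisfies (A) and (B), then so does $\Lambda^{(1)}$.*

*Proof.* If $X\odot\Lambda^{(1)}\in\mathcal D$, then $(X,0)=\Lambda S$ with $S$ skew-symmetric. The columns of $S$ in the second block vanish, and hence so do the corresponding rows. This proves (A).

Suppose $y\odot v\in\mathcal T(\Lambda^{(1)})$ for all $v$. Condition (B) for $\Lambda$ gives $y=\Lambda g$ with $g$ constant. For each $v$, there is therefore an $X$ such that

$$
\big(vg'-(X,0)\big)\odot\Lambda\in\mathcal D.
$$

By (A), $g_jv\in\operatorname{col}(\Lambda)$ for every index $j$ in the second block. Choosing $v\notin\operatorname{col}(\Lambda)$ gives $g_j=0$. ∎

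**Lemma A.3.** *If $\kappa<0$, then generic real $\Lambda$ is not locally identified under the spectral condition of Theorem 2.1(ii).*

*Proof.* Near a generic point, the differential of $\mu$ has constant rank. The real fibre through that point is therefore locally a manifold of dimension at least $q(q-1)/2-\kappa$. This exceeds the dimension of the orthogonal group.

Hence there are $\widetilde\Lambda$ arbitrarily close to $\Lambda$, and not rotations of it, such that $\Delta:=\Lambda\Lambda^*-\widetilde\Lambda\widetilde\Lambda^*\in\mathcal D$. Add $\Delta(e^{-i\omega})/(2\pi)$ to the error spectral density. For $\widetilde\Lambda$ close enough, the sum is still positive definite and respects $G$. This gives a rival model with the same autocovariances. ∎

If all degrees equal $d$ and $c\le d+1$, then $e=Nd/2$. Since $c\le N-1$, (A.1) gives

$$
\kappa=Np(c-1-d)+\frac{c(c+1)-N(d+2)}2<0.
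$$

This proves Theorem 2.2(ii). Taking $d=0$ proves Theorem 2.1(ii).

## Appendix B. Proof of Theorem 2.1(i)

Here $\mathcal D$ consists of diagonal matrices. By Lemmas A.1 and A.2, the following proposition suffices.

**Proposition B.1.** *For every $n\ge2$, there are $\Lambda\in\mathcal P^{n\times(n-2)}$ and $w\in\mathcal P^n$ such that:*

*(a) $\Lambda$ satisfies (A);*

*(b) $w\odot w\notin\mathcal T(\Lambda)$;*

*(c) if $y\odot v\in\mathcal U:=\mathcal T(\Lambda)+\mathbb C(w\odot w)$ for all $v\in\mathcal P^n$, then $y\in\operatorname{col}(\Lambda)$.*

*Proof.* We use induction on $n$.

For $n=2$, the matrix $\Lambda$ has no columns. Take $w=(1,1)'$, so that (a) and (b) are immediate. Modulo $\mathcal D$, the product $y\odot v$ is represented by $y_1v_2^*+v_1y_2^*$. If $y\ne0$, these entries span a space of dimension at least $p+1\ge2$. Since $\mathcal U/\mathcal D$ has dimension one, (c) holds.

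Now assume the proposition for $n$.

**Step 1: the enlarged model.** As in Lemma A.1, conditions (a)–(c) are Zariski open in $(\Lambda,w)$. We may therefore assume that $F=(\Lambda,w)$ has rank $n-1$ at every $z\in\mathbb C$, and that its coefficient of $z^p$ also has rank $n-1$. Indeed, this condition is open because the projective line is complete. It holds for the matrix with columns $e_j+z^pe_{j+1}$, $j<n$.

For each $\zeta$, choose a nonzero row vector $\eta_\zeta$ with $\eta_\zeta F(\zeta)=0$. Define the functional $\varepsilon_\zeta(v)=\eta_\zeta v(\zeta)$ on $\mathcal P^n$. We claim that

$$
\bigcap_{\zeta\ne0}\ker\varepsilon_\zeta=\operatorname{col}(F). \tag{B.1}
$$

If $v$ lies in the intersection, then $\det(F,v)\equiv0$, so $v=Fg$ for a rational vector $g$. Full rank at every point excludes finite poles of $g$. Full rank of the leading coefficient gives $\deg(Fg)=p+\deg g$. Hence $g$ is constant, which proves (B.1).

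Choose distinct nonzero $\zeta_1,\dots,\zeta_p$, and put

$$
b(z)=\prod_{k=1}^p(1-\zeta_kz),\qquad
\Lambda^+=\begin{pmatrix}\Lambda&w\\0&b\end{pmatrix},\qquad
\mathcal T^+=\mathcal T(\Lambda^+).
$$

A polynomial $a\in\mathcal P$ satisfies $a^*(\zeta_k)=0$ for all $k$ exactly when $a\in\mathbb Cb$.

We ignore the last diagonal entry of a matrix in $\mathcal S_{n+1}$, since it is absorbed by $\mathcal D$. The rest is a pair $(M,m)$, where $M\in\mathcal S_n$ is the upper left block and $m$ contains the first $n$ entries of the last column.

Let $X^+$ have upper blocks $(X,\xi)$ and last row $\gamma$. Then

$$
X^+\odot\Lambda^+=\big(X\odot\Lambda+\xi\odot w,\ F\gamma^*+\xi b^*\big). \tag{B.2}
$$

In particular, each functional $\theta_k(M,m):=\eta_{\zeta_k}m(\zeta_k)$ vanishes on $\mathcal T^+$.

Suppose the second component of (B.2) is zero. Evaluating it at $\zeta_k$ gives $\gamma^*(\zeta_k)=0$ for all $k$. Hence, for a constant vector $g$,

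$$
\gamma=bg',\qquad \xi=-Fg. \tag{B.3}
$$

Substituting this into the first component shows that

$$
(M,0)\in\mathcal T^+\quad\Longrightarrow\quad M\in\mathcal U. \tag{B.4}
$$

**Step 2: condition (a).** The columns of $\Lambda^+$ are independent. Suppose $X^+\odot\Lambda^+$ is diagonal. Use (B.3), and split $g$ into $g_1\in\mathbb C^{n-2}$ and $g_2\in\mathbb C$. The first component of (B.2) gives

$$
(X-wg_1')\odot\Lambda-g_2\,w\odot w\in\mathcal D.
$$

By (b), $g_2=0$. By (a), $X=wg_1'+\Lambda S$ with $S$ skew-symmetric. Therefore

$$
X^+=\Lambda^+\begin{pmatrix}S&-g_1\\g_1'&0\end{pmatrix},
$$

which proves (a) for $\Lambda^+$.

**Step 3: condition (b) and a reduction of (c).** Call $w^+\in\mathcal P^{n+1}$ *admissible* if $\theta_k(w^+\odot w^+)\ne0$ for every $k$. Admissible vectors form a nonempty Zariski open set, and each satisfies (b).

Fix an admissible $w^+$. Suppose that the vector $(y,a)\in\mathcal P^n\times\mathcal P$ satisfies the hypothesis of (c) for $(\Lambda^+,w^+)$. Testing it against $(v,0)$ gives a linear functional $t$ such that

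$$
(y\odot v,\ va^*)\equiv t(v)\,w^+\odot w^+\pmod{\mathcal T^+}. \tag{B.5}
$$

Applying $\theta_k$ yields

$$
a^*(\zeta_k)\,\varepsilon_{\zeta_k}(v)=t(v)\,\theta_k(w^+\odot w^+). \tag{B.6}
$$

We may subtract from $(y,a)$ any multiple of the last column $(w,b)$ of $\Lambda^+$. If $a\in\mathbb Cb$, we can therefore assume $a=0$. Then $t=0$ by (B.6). By (B.4), $y\odot v\in\mathcal U$ for all $v$, and the induction hypothesis gives $y\in\operatorname{col}(\Lambda)$. This is the conclusion of (c).

It remains to choose $b$ and $w^+$ so that $a\notin\mathbb Cb$ is impossible.

**Step 4: the case $p\ge2$.** If $a\notin\mathbb Cb$, then $t\ne0$ by (B.6). The same equation shows that $\varepsilon_{\zeta_1}$ and $\varepsilon_{\zeta_2}$ are both proportional to $t$. This is impossible, because $v(\zeta_1)$ and $v(\zeta_2)$ can be prescribed independently. Thus any admissible $w^+$ works.

**Step 5: the case $p=1$.** Suppose, for a contradiction, that for every $\zeta=\zeta_1\ne0$ and every admissible $w^+$ there is a vector as in Step 3 with $a\notin\mathbb Cb$. Since $1$ and $b$ span $\mathcal P$, we may normalize it to have $a=1$.

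Fix $\zeta$, and put $H(w^+)=(w^+\odot w^+)/\theta_1(w^+\odot w^+)$. Equations (B.5) and (B.6) give a vector $y=y(w^+)$ such that

$$
(y\odot v,\ v)\equiv\varepsilon_\zeta(v)H(w^+)\pmod{\mathcal T^+}
\quad\text{for all }v. \tag{B.7}
$$

The matrices $H(w^+)$ span $\mathcal S_{n+1}$. To see this, note that products $x\odot\tilde x$ span $\mathcal S_{n+1}$, that polarization reduces them to squares, and that admissible vectors are Zariski dense.

Given $M\in\mathcal S_n$, write $(M,0)=\sum_i\alpha_iH(w_i^+)$. Applying $\theta_1$ gives $\sum_i\alpha_i=0$. Set $y_M=\sum_i\alpha_i\,y(w_i^+)$. Summing (B.7) and using (B.4), we obtain

$$
y_M\odot v\equiv\varepsilon_\zeta(v)M\pmod{\mathcal U}
\quad\text{for all }v. \tag{B.8}
$$

Let $Q=\mathcal S_n/\mathcal U$. Formula (A.1), with $p=1$ and $c=2$, gives $\kappa=3$. By (a) and (b), $\dim Q=2$. Consider the linear map

$$
\mathcal P^n/\operatorname{col}(\Lambda)\longrightarrow\operatorname{Hom}(\mathcal P^n,Q),
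\qquad y\longmapsto(v\mapsto y\odot v).
$$

Its domain has dimension $2n-(n-2)=n+2$.

By (B.8), its image contains $\varepsilon_\zeta\otimes Q$ for every $\zeta\ne0$. By (B.1), the functionals $\varepsilon_\zeta$ span a space of dimension $2n-(n-1)=n+1$. The image thus has dimension at least $2(n+1)>n+2$, a contradiction.

Hence some $\zeta$ and some admissible $w^+$ satisfy (c), and the induction is complete. ∎

## Appendix C. Proof of Theorem 2.2(i)

Put $D=d+1$. By Lemmas A.1 and A.2, it suffices to construct a matrix satisfying (A) and (B) when $c=16D$ and $q=N-c$. Let $s=\lfloor q/c\rfloor$. The assumption $N\ge192D$ gives $s\ge11$.

### C.1 Constructing the loadings from their kernel

Choose $s_1,\dots,s_c\in\{s,s+1\}$ with sum $q$. Let $\mathcal R$ be the space of $c\times N$ polynomial matrices whose row $a$ has degree at most $ps_a$. A generic $R\in\mathcal R$ has two properties.

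1. Any $c$ columns of $R$ are independent over $\mathbb C(z)$. This holds because $R(0)$ is generic.
2. No nonzero vector of degree at most $p-1$ lies in the kernel of $R$. This condition is open. To see that it is nonempty, partition the coordinates into blocks of sizes $s_a+1$, and let row $a$ equal $(1,z^p,\dots,z^{ps_a})$ on block $a$ and zero elsewhere.

The map $v\mapsto Rv$ sends $\mathcal P^N$ into a space of dimension $Np+c$. Its kernel therefore has dimension at least $q$. By property 2, the coefficients of $z^p$ in a basis of this kernel are independent. That basis is then independent over $\mathbb C(z)$, so it has at most $N-c=q$ elements.

Let $\Lambda$ have this basis as its columns. Then $\Lambda$ has rank $q$ over $\mathbb C(z)$, and

$$
\{v\in\mathcal P^N:Rv=0\}=\operatorname{col}(\Lambda). \tag{C.1}
$$

### C.2 A rank inequality

Ranks of polynomial and Laurent matrices are taken over $\mathbb C(z)$.

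**Lemma C.1.** *Let $M\in\mathbb C^{N\times N}$ have rank $\rho$, and put $r=\min(c,\rho)$. The pairs $(A,B)\in(\mathbb C^{c\times N})^2$ with $\operatorname{rank}(AMB')\le2$ form a set of codimension at least $\frac34(c-2)(r-2)$.*

*Proof.* We may assume $r\ge3$. Factoring $M$ reduces the problem to the product $A_1B_1'$ of two unrestricted $c\times\rho$ matrices.

The condition $\operatorname{rank}A_1\le2$ has codimension $(c-2)(\rho-2)$, which is large enough. On the stratum $\operatorname{rank}A_1=a$, with $3\le a\le r$, the total codimension is

$$
(c-a)(\rho-a)+(a-2)(c-2)\ge(c-2)(r-2)-(r-a)(a-2).
$$

Finally, $(r-a)(a-2)\le(r-2)^2/4\le(c-2)(r-2)/4$. ∎

**Proposition C.1.** *For generic $R\in\mathcal R$, every $\Delta\in\mathcal D$ satisfies*

$$
\operatorname{rank}(R\Delta R^*)\ge\min\{3,\operatorname{rank}\Delta\}.
$$

*Proof.* Let $\Delta$ have rank $\rho$, and choose a set $I$ of $\rho$ rows that form a basis of its row space. Each row has at most $D$ nonzero entries, and $\Delta=\Delta^*$. Hence

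$$
\Delta\text{ is supported on a principal submatrix of size at most }\rho D. \tag{C.2}
$$

If $\rho\le2$, the corresponding columns of $R$ are independent by property 1. Then $R\Delta R^*$ has rank $\rho$.

Now fix $\rho\ge3$. We compare the dimension of the set of such $\Delta$ with the number of conditions that each one imposes on $R$.

**Step 1: the dimension.** Since $\Delta=\Delta^*$, the columns indexed by $I$ form a basis of the column space. Therefore $\Delta_{II}$ is invertible and

$$
\Delta=(\Delta_{I\cdot})^*\,\Delta_{II}^{-1}\,\Delta_{I\cdot}.
$$

So $\Delta$ is determined by its rows in $I$. There are finitely many choices of $I$. The constructible set of matrices of rank $\rho$ in $\mathcal D$ thus has dimension at most

$$
\rho D(2p+1)\le3p\rho D. \tag{C.3}
$$

**Step 2: the conditions on $R$.** Let $m=\lceil ps/2\rceil$. Choose nonzero $\zeta_1,\dots,\zeta_m$ so that the $2m$ points $\zeta_k^{\pm1}$ are distinct. Since $2m\le ps+1$, evaluation at these points maps $\mathcal R$ linearly onto $(\mathbb C^{c\times N})^{2m}$.

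Let $\rho_k$ be the rank of $\Delta(\zeta_k)$, which is also the rank of $\Delta(1/\zeta_k)$. A nonzero $\rho\times\rho$ minor of $\Delta$ has at most $2p\rho$ zeros in $\mathbb C\setminus\{0\}$, counted with multiplicity. It vanishes to order at least $\rho-\rho_k$ at both $\zeta_k$ and $1/\zeta_k$. Hence $\sum_k\rho_k\ge\rho(m-p)$. With $r=\min(c,\rho)$, we get

$$
\sum_{k=1}^m\min(c,\rho_k)\ge\frac r\rho\sum_{k=1}^m\rho_k\ge r(m-p).
$$

If $R\Delta R^*$ has rank at most two, then so does $R(\zeta_k)\Delta(\zeta_k)R(1/\zeta_k)'$ for every $k$. By Lemma C.1, for fixed $\Delta$ the set of such $R$ has codimension at least

$$
\frac34(c-2)\big[r(m-p)-2m\big]\ge\frac{3p}4(c-2)\Big[\frac{(r-2)s}2-r\Big]. \tag{C.4}
$$

**Step 3: the comparison.** We claim that (C.4) exceeds (C.3), that is,

$$
(c-2)\Big[\frac{(r-2)s}2-r\Big]>4\rho D. \tag{C.5}
$$

Note that $c-2\ge14D=7c/8$.

If $3\le\rho\le c$, then $r=\rho$ and $r-2\ge\rho/3$. The left side of (C.5) is at least $14D\rho(s/6-1)$. This exceeds $4\rho D$ because $s\ge11$.

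If $\rho>c$, then $r=c$, and the left side is at least

$$
Dc\Big(\frac{49s}8-14\Big)\ge4Dc(s+2)>4DN\ge4\rho D.
$$

Here we used $s\ge11$ and $N<(s+2)c$.

By (C.5), the pairs $(\Delta,R)$ with $\operatorname{rank}\Delta=\rho$ and $\operatorname{rank}(R\Delta R^*)\le2$ form a constructible set of dimension less than $\dim\mathcal R$. Its projection lies in a proper algebraic subset of $\mathcal R$. Taking the union over $3\le\rho\le N$ completes the proof. ∎

### C.3 Completion of the proof

Fix $R$ satisfying properties 1 and 2 and Proposition C.1, and let $\Lambda$ be as in (C.1).

*Condition (A).* Suppose $X\odot\Lambda=\Delta\in\mathcal D$. Since $R\Lambda=0$, we have $R\Delta R^*=0$, and Proposition C.1 gives $\Delta=0$. Multiplying $X\odot\Lambda=0$ on the left by $R$ gives $RX\Lambda^*=0$, and hence $RX=0$. By (C.1), $X=\Lambda S$ for a constant $S$. Then $\Lambda(S+S')\Lambda^*=0$, so $S$ is skew-symmetric.

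*Condition (B).* Suppose $y\odot v\in\mathcal T(\Lambda)$ for all $v$. For each $v$ there is then a $\Delta(v)\in\mathcal D$ with

$$
(Ry)\odot(Rv)=R\,\Delta(v)\,R^*. \tag{C.6}
$$

By Proposition C.1, $\Delta(v)$ is unique, so it depends linearly on $v$. Its rank is at most two, because that is true of the left side of (C.6).

Let $J$ be the set of indices of rows that are nonzero in some $\Delta(v)$. For generic $v$, all these rows are nonzero at once. Thus $|J|\le2D$ by (C.2).

The matrix $R$ has rank $c>2D+1$. Hence some column $Re_i$ lies outside the span, over $\mathbb C(z)$, of $Ry$ and the columns indexed by $J$. Choose a rational row vector $\eta$ that annihilates this span and satisfies $\eta Re_i=1$. Multiplying (C.6) on the left by $\eta$, with $v=e_i$, gives $(Ry)^*=0$. By (C.1), $y\in\operatorname{col}(\Lambda)$.

So $\Lambda$ satisfies (A) and (B), and Theorem 2.2(i) follows. ∎

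## Appendix D. Proof of Theorem 4.1

Identify $\mu(\Lambda)$ with the vector of autocovariances that enter the criterion of Section 3, and let $\widehat\mu$ be its sample version. By Lemma A.1 and Appendices B and C, generic $\Lambda$ satisfies (A), and the real solutions of $\mu(\widetilde\Lambda)=\mu(\Lambda)$ are its rotations.

We claim that on any closed ball there is a constant $C$ such that

$$
\min_{O'O=I_q}\|\widetilde\Lambda-\Lambda O\|_F\le C\,\|\mu(\widetilde\Lambda)-\mu(\Lambda)\|. \tag{D.1}
$$

Both sides are unchanged when $\widetilde\Lambda$ is rotated, so assume that the minimum is attained at $O=I_q$. Then $X=\widetilde\Lambda-\Lambda$ is orthogonal to $\Lambda S$ for every real skew-symmetric $S$. By (A), the map $X\mapsto X\odot\Lambda\bmod\mathcal D$ is injective on this orthogonal complement. Moreover,

$$
\mu(\widetilde\Lambda)-\mu(\Lambda)=(X\odot\Lambda+XX^*)\bmod\mathcal D.
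$$

This gives (D.1) when $X$ is small. On the rest of the ball, compactness bounds $\|\mu(\widetilde\Lambda)-\mu(\Lambda)\|$ away from zero. So (D.1) holds there too after enlarging $C$.

We have $\|\Lambda\|_F^2\le\operatorname{tr}\Gamma_y(0)$. Hence, with probability tending to one, $\Lambda$ is feasible and the feasible set lies in a fixed ball. On this event, the definition of $\widehat\Lambda$ gives

$$
\|\mu(\widehat\Lambda)-\mu(\Lambda)\|\le2\|\widehat\mu-\mu(\Lambda)\|=O_P(r_T).
$$

The theorem follows from (D.1). ∎
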